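\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Efimov effect at critical decay]{The Efimov effect for potentials with inverse-square tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81Q10, 35P20, 81U10}
\keywords{Three-body problem, Efimov effect, zero energy resonance, inverse-square potential, eigenvalue asymptotics}

\begin{abstract}
We find the asymptotics of the number of bound states of three particles in $\bR^d$ when the pair potentials behave like $q(\theta)/|x|^2$ at infinity and bind no pair. At this rate of decay the Efimov effect occurs in every dimension. The number of states grows at most logarithmically, with an iterated logarithm as second term at the Hardy constant.
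\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three quantum particles may have infinitely many bound states although no two of them bind. This is the Efimov effect \cite{E}. For potentials decaying like $|x|^{-2-\delta}$ or faster, it occurs in $\bR^3$ when at least two pairs have a zero energy resonance (cf.\ \cite{Y,OS,S,T}). It is absent in dimensions one and two \cite{VZ,BBV} and in dimensions $d\ge4$ \cite{BB}. These results exclude the decay $|x|^{-2}$, which is that of a charge interacting with a dipole. Such a tail has the same scaling as the Laplacian, so it does not disappear at low energy, and it changes the notion of resonance itself. In this work we determine when the Efimov effect occurs at this borderline, and how fast the eigenvalues then accumulate.

After removal of the centre of mass and a scaling by the masses, the Hamiltonian acts in $L^2(\bR^d_x\times\bR^d_y)$ as
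\[
H=-\Delta+\sum_{\alpha=1}^3v_\alpha(x_\alpha),\qquad x_\alpha=x\cos\vartheta_\alpha+y\sin\vartheta_\alpha .
\]
The angles $\vartheta_\alpha$ are distinct modulo $\pi$. For equal masses, $\vartheta_\alpha=2\pi\alpha/3$. Our standing assumption is that $v_\alpha$ is real and bounded and that
\begin{equation}\label{hyp}
v_\alpha(r\theta)=\frac{q_\alpha(\theta)}{r^2}+O(r^{-2-\delta_0}),\qquad h_\alpha=-\Delta+v_\alpha\ge0\ \text{ in }L^2(\bR^d),
\end{equation}
with $q_\alpha\in C(\bS^{d-1})$ and $\delta_0>0$. If $d=1$, we also require that $v_\alpha$ be even and $q_\alpha>-\frac14$. The essential spectrum of $H$ is then $[0,\infty)$. For $E<0$, let $N(E)$ be the number of eigenvalues below $E$, and put $L=\log(1/|E|)$.

This problem has been studied in the physics literature. Guevara, Wang and Esry \cite{GWE} found numerically an infinite series of three-body states in $\bR^3$, for bosons and for fermions, with attractive tails too weak to bind a pair. They describe their data for bosons by an effective potential of size $-(\log R)^{1/2}R^{-2}$ in the hyperradius $R$. Taken as an asymptotic law, this would make $N(E)$ of order $L^{5/4}$. Moroz, D'Incao and Petrov \cite{MDP} predicted an Efimov effect on the line for large mass ratios. We know of no rigorous determination of the growth of $N(E)$ under \eqref{hyp}. The nearest mathematical results are the one-body asymptotics of \cite{KS,HM} and the many-particle Hardy inequalities of \cite{HHLT}.

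The answer depends on the zero energy behaviour of the pairs. Let $\nu_\alpha^2$, $\nu_\alpha\ge0$, be the lowest eigenvalue of $-\Delta_{\bS^{d-1}}+q_\alpha+\frac{(d-2)^2}4$, and let $\psi_\alpha>0$ be its normalized eigenfunction (a constant if $d=1$). The equation $h_\alpha\phi_\alpha=0$ has a positive solution, and up to a constant factor one of three cases occurs at infinity (Proposition \ref{pair}):
\begin{itemize}
\item the pair is \emph{regular}: $\phi_\alpha\sim r^{-a_\alpha}\psi_\alpha$, with $a_\alpha=\frac{d-2}2-\nu_\alpha$ and $\nu_\alpha>0$;
\item the pair is \emph{resonant}: $\phi_\alpha\sim r^{-a_\alpha}\psi_\alpha$, with $a_\alpha=\frac{d-2}2+\nu_\alpha$;
\item the pair is \emph{logarithmic}: $\phi_\alpha\sim r^{-a_\alpha}\psi_\alpha\log r$, with $a_\alpha=\frac{d-2}2$ and $\nu_\alpha=0$.
\end{itemize}
In the second case $\phi_\alpha$ is a $\nu_\alpha$-resonant state in the sense of Wang \cite{W} and Jia, Nicoleau and Wang \cite{JNW} if $0<\nu_\alpha\le1$, and an eigenfunction if $\nu_\alpha>1$. We set $\phi^0_\alpha=r^{-a_\alpha}\psi_\alpha$ and
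\[
I=\{\alpha:\ a_\alpha\ge d/2\}.
\]
Thus $I$ consists of the resonant pairs with $\nu_\alpha\ge1$.

These data define an operator on $S=\bS^{2d-1}$. The collision sets $\Gamma_\alpha=\{x_\alpha=0\}\cap S$ are disjoint copies of $\bS^{d-1}$. Let $\Gamma$ be their union. Choose a smooth partition of unity $\chi_\alpha\ge0$ on $S$ with $\chi_\alpha=1$ on the tube $\{|x_\alpha|<\eta_0\}$. On $S\setminus\Gamma$ put
\begin{gather*}
V_\alpha=\frac{q_\alpha(x_\alpha/|x_\alpha|)}{|x_\alpha|^2},\qquad \mathcal A=-\Delta_S+(d-1)^2+\sum_\alpha V_\alpha,\\
w_\infty=\sum_\alpha\chi_\alpha\phi^0_\alpha(x_\alpha),\qquad W_\infty=\frac{\mathcal Aw_\infty}{w_\infty},\qquad d\mu_\infty=w_\infty^2\,d\omega .
\end{gather*}
The function $W_\infty$ is bounded. Let $\Lambda$ be the operator in $L^2(\mu_\infty)$ given by the closed form
\[
\fa_\infty[g]=\int_S\big(|\nabla g|^2+W_\infty g^2\big)\,d\mu_\infty
\]
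on $\cD_\infty=\{g\in H^1_{\rm loc}(S\setminus\Gamma):\ g,\nabla g\in L^2(\mu_\infty)\}$. If $d=1$, we require in addition that $g$ be continuous across $\Gamma_\alpha$ when $|a_\alpha|<\frac12$. Multiplication by $w_\infty$ turns $\Lambda$ into a selfadjoint realization of $\mathcal A$, whose boundary conditions on $\Gamma$ record the resonances. For $\alpha\in I$ we also need
\[
\Lambda_\alpha=-\Delta_{\Gamma_\alpha}+\frac{(d-2)^2}4+\sum_{\beta\ne\alpha}V_\beta\quad\text{in }L^2(\Gamma_\alpha).
\]
All these operators have compact resolvent. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\Lambda\oplus\bigoplus_{\alpha\in I}\Lambda_\alpha$, and set
\[
A=\sum_{\lambda_j<0}\sqrt{-\lambda_j}.
\]

\begin{theorem}\label{th1}
Let $d\ge1$. Then $N(E)=\big(\frac A{2\pi}+o(1)\big)L$ as $E\uparrow0$. If $\lambda_1>0$, then $H$ has finitely many negative eigenvalues.
\end{theorem}

In particular the order $L^{5/4}$ never occurs. When $I$ is empty we can go further. Use $x_\alpha=r\theta$ and $\hat y\in\Gamma_\alpha$ as coordinates in the tube around $\Gamma_\alpha$. For an eigenfunction $Y$ of $\Lambda$, let
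\[
b(Y)=\lim_{r\to0}\sum_{\alpha\ \rm logarithmic}\iint Y(r\theta,\hat y)^2\,\psi_\alpha(\theta)^2\,d\theta\,d\hat y .
\]

\begin{theorem}\label{th2}
Assume $I=\emptyset$. Then $H$ has infinitely many negative eigenvalues if and only if $\lambda_1<0$. Moreover
\begin{equation}\label{two}
N(E)=\frac A{2\pi}\,L-\frac B{2\pi}\,\log L+O(1),\qquad B=\sum_{\lambda_j<0}\frac{b(Y_j)}{\sqrt{-\lambda_j}},
\end{equation}
where the $Y_j$ are orthonormal eigenfunctions of $\Lambda$. There is one exception: if some pair is logarithmic and $b$ vanishes on a nonzero element of $\ker\Lambda$, the remainder is $O(\log L)$. One has $B>0$ if and only if $\lambda_1<0$ and some pair is logarithmic.
\end{theorem}

When $A>0$, formula \eqref{two} says that the $n$-th eigenvalue satisfies $|E_n|\asymp n^{-B/A}e^{-2\pi n/A}$. For identical particles the sign of $\lambda_1$ can be found explicitly in a large range of exponents.

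\begin{theorem}\label{th3}
Let $d\ge2$. Consider equal masses and $v_1=v_2=v_3=v$ radial, with exponent $a<d/2$. If
\begin{equation}\label{win}
(3a-d+1)^2\le\frac{3(d-1)\,a^2}{\max\{d+1,3a\}},
\end{equation}
then $A>0$, and the number of bosonic, rotation invariant states below $E$ is of order $L$. If $(3a-d+1)^2\ge3a^2$, then $H$ has finitely many negative eigenvalues.
\end{theorem}

The classical effect is the case $d=3$, $a=1$ of \eqref{win}. The next statement covers every dimension, and it establishes the existence of the series predicted in \cite{GWE,MDP} for the couplings indicated.

\begin{cor}\label{cor}
In each of the following systems no pair is bound, and for $E$ near $0$ there are at least $cL$ states below $E$, with $c>0$.

(a) Three bosons in $\bR^2$ with $v=\nu^2\ip x^{-2}-\nu(\nu+2)\ip x^{-4}$, $\frac14\le\nu\le\frac12$.

(b) Three bosons in $\bR^d$, $d\ge3$, with $v=-g\ip x^{-2}$ and $g\le\frac{(d-2)^2}4$ close enough to this bound. For $d=3$ one may take $0.2493\le g\le\frac14$, whereas the number of bound states is finite for $0<g\le0.244$.

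(c) Three spinless fermions in $\bR^d$, $d\ge2$, with $v=-g\ip x^{-2}$ and $g\le\frac{d^2}4$ close enough to this bound.

(d) Two particles of mass $M$ and one of mass $1$ on the line, with $M$ large enough. The heavy particles do not interact, and the other two pairs satisfy \eqref{hyp} with the same fixed $q\in(-\frac14,-\frac18)$.
\end{cor}

In (a) the tail is repulsive, and the effect is due to the resonance. In (b), (c) and (d) no resonance is needed. We do not decide finiteness when $\lambda_1=0$ and $I\ne\emptyset$, and we do not locate the transition between the two conditions of Theorem \ref{th3}.

The proofs use an adiabatic decomposition in the hyperradius, a standard tool in physics (see \cite{NE}). The difficulty is that on the sphere of radius $R$ the rescaled potential has size $R^2$ near $\Gamma$. We remove it by dividing the wave function by a combination of the $\phi_\alpha$. The potential then becomes bounded, and the resonances appear only through a weight on $S$. What remains is a convergence problem for weighted Sobolev spaces.

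Section 2 contains an abstract counting formula on a half-cylinder. In Section 3 we study the $\phi_\alpha$ and put $H$ into this form. The hypotheses of the counting formula are verified in Section 4. The results above are deduced in Section 5.

\medskip
\noindent{\bf Notation.} All functions are real, $\ip x=(1+|x|^2)^{1/2}$, and $U_\eta=\{\omega\in S:\min_\alpha|x_\alpha|<\eta\}$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\section{A counting formula}

Let $w>0$ be a $C^1$ function and $W$ a bounded function of $(t,\omega)\in[t_0,\infty)\times S$. Put $d\mu_t=w(t,\omega)^2d\omega$. Denote by $\ip{\cdot,\cdot}_t$ and $\|\cdot\|_t$ the scalar product and norm of $L^2(\mu_t)$. On $\cD_t=H^1(S)$ define
\[
\|g\|_{1,t}^2=\|g\|_t^2+\|\nabla g\|_t^2,\qquad \fa_t[g]=\int_S\big(|\nabla g|^2+Wg^2\big)\,d\mu_t .
\]
An extra subscript on a norm indicates the set of integration. For compactly supported $u\in H^1([t_0,\infty)\times S)$, let
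\[
Q_E[u]=\int_{t_0}^\infty\Big(\|\partial_tu\|_t^2+\fa_t[u]+|E|e^{2t}\|u\|_t^2\Big)\,dt .
\]
The index of a form is the maximal dimension of a subspace on which it is negative. Let $n_N(E)$ be the index of $Q_E$, and $n_D(E)$ its index under the condition $u(t_0,\cdot)=0$. In this section $N(E)$ is any function such that, for every large $t_0$,
\begin{equation}\label{brack}
n_D(E)\le N(E)\le n_N(E)+C(t_0).
\end{equation}

We suppose given functions $f_1(t),\dots,f_n(t)$, continuous in $H^1(S)$ and $C^1$ in $L^2(S)$, numbers $\lambda_j\in\bR$ and $\gamma_j\ge0$, and a positive function $\eps(t)\to0$. We assume the following for large $t$ and all $g\in H^1(S)$.
\begin{itemize}
\item[(H1)] The matrix $G(t)=(\ip{f_i,f_j}_t)$ tends to the identity.
\item[(H2)] $\|f_j'+\gamma_jf_j\|_t\le C\eps^2$ and $|\ip{(\partial_t\log w-\gamma_j)f_j,g}_t|\le C\eps^2\|g\|_{1,t}$.
\item[(H3)] $|\fa_t(f_j,g)-(\lambda_j-\gamma_j^2)\ip{f_j,g}_t|\le C\eps\|g\|_{1,t}$.
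\item[(H4)] $\fa_t[g]\ge c_0\|g\|_{1,t}^2$ if $\ip{f_j,g}_t=0$ for all $j$, where $c_0>0$.
\end{itemize}

\begin{theorem}\label{count}
Let $A=\sum_{\lambda_j<0}\sqrt{-\lambda_j}$.

(a) One has $N(E)=(\frac A{2\pi}+o(1))L$. If all $\lambda_j$ are positive, $N(E)$ is bounded.

(b) Suppose that $\gamma_j=0$ and $\lambda_j\le0$ for all $j$. Suppose also that either

\emph{(i)} $\eps=e^{-\delta t}$ with $\delta>0$, in which case we put $b_j=0$; or

\emph{(ii)} $\eps=1/t$, and there are constant matrices $G^1,F^1$ and numbers $b_j\ge0$ with
\begin{gather*}
G_{ij}=\delta_{ij}+\frac{G^1_{ij}}t+O(t^{-2}),\qquad \fa_t(f_i,f_j)=\lambda_j\delta_{ij}+\frac{F^1_{ij}}t+O(t^{-2}),\\
F^1_{ij}-\lambda_jG^1_{ij}=b_j\delta_{ij}\quad\text{whenever }\lambda_i=\lambda_j .
\end{gather*}
Then
\[
N(E)=\frac A{2\pi}L-\frac{\log L}{2\pi}\sum_{\lambda_j<0}\frac{b_j}{\sqrt{-\lambda_j}}+O(1).
\]
In case \emph{(ii)}, if $\lambda_j=b_j=0$ for some $j$, the remainder is $O(\log L)$ instead.
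\end{theorem}

\begin{proof}
By (H1) and (H3), $\|f_j\|_{1,t}$ is bounded. Hence (H2) gives $G'=O(\eps^2)$. Define an orthonormal family $e_j=\sum_if_iO_{ij}$ with $O=G^{-1/2}$. In case (ii), the matrix of $\fa_t$ in this basis is $\operatorname{diag}(\lambda_j)+K^1/t+O(t^{-2})$, where
\[
K^1_{ij}=F^1_{ij}-\tfrac12(\lambda_i+\lambda_j)G^1_{ij}.
\]
In that case we replace $O$ by $G^{-1/2}e^{K/t}$, where $K_{ij}=K^1_{ij}/(\lambda_j-\lambda_i)$ if $\lambda_i\neq\lambda_j$ and $K_{ij}=0$ otherwise. Since $K$ is antisymmetric, the family remains orthonormal, and the off-diagonal terms of order $1/t$ disappear.

Put $b_j=0$ in part (a). In all cases we obtain
\begin{gather*}
\|e_j'+\gamma_je_j\|_t\le r,\qquad|\ip{(\partial_t\log w-\gamma_j)e_j,g}_t|\le r\|g\|_{1,t},\\
|\fa_t(e_i,e_j)-(\lambda_j-\gamma_j^2+b_j/t)\delta_{ij}|\le r,\\
|\fa_t(e_j,g)|^2\le r\|g\|_{1,t}^2\quad\text{if }g\perp e_1,\dots,e_n .
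\end{gather*}
Here $r=r(t)\to0$, with $r=Ce^{-\delta t}$ in case (i) and $r=Ct^{-2}$ in case (ii).

Write $u=\sum c_je_j+g$ with $c_j=\ip{u,e_j}_t$. Differentiation gives
\[
c_j'=\ip{\partial_tu,e_j}_t+\ip{u,e_j'+2e_j\partial_t\log w}_t=\ip{\partial_tu,e_j}_t+\gamma_jc_j+O(r)\|u\|_{1,t}.
\]
By Bessel's inequality,
\[
\|\partial_tu\|_t^2\ge(1-r)\sum_j(c_j'-\gamma_jc_j)^2-Cr\big(|c|^2+\|g\|_{1,t}^2\big).
\]
By (H4),
\[
\fa_t[u]\ge\sum_j(\lambda_j-\gamma_j^2+b_j/t-Cr)c_j^2+\tfrac12c_0\|g\|_{1,t}^2 .
\]
Set
\[
\fq_j^\pm[c]=\int_{t_0}^\infty\Big((1\pm r)(c'-\gamma_jc)^2+\Big(\lambda_j-\gamma_j^2+\frac{b_j}t\pm Cr+|E|e^{2t}\Big)c^2\Big)dt .
\]
For large $t_0$ we have proved $Q_E[u]\ge\sum\fq_j^-[c_j]$. If $g=0$, the same estimates give $Q_E[u]\le\sum\fq_j^+[c_j]$. So $n_N(E)$ is at most the sum of the indices of the $\fq_j^-$, and $n_D(E)$ is at least the sum of the Dirichlet indices of the $\fq_j^+$. Part (b) now follows from Lemma \ref{ode} below with $T=L/2$.

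For (a), replace $r$ by a small constant $r_0$, which is possible if $t_0$ is large. Use
\[
\int_{t_0}^\infty(c'-\gamma c)^2dt=\int_{t_0}^\infty(c'^2+\gamma^2c^2)\,dt+\gamma c(t_0)^2 .
\]
Apart from the boundary term and the term $|E|e^{2t}$, the forms $\fq_j^\pm$ then have the constant coefficients $1\pm r_0$ and $\lambda_j+O(r_0)$. Their indices are bounded if $\lambda_j>0$. Otherwise, apply Lemma \ref{ode} and let $r_0\to0$.
\end{proof}

It remains to prove the one-dimensional lemma.

\begin{lemma}\label{ode}
Let $p\ge\frac12$, $|p-1|+|k|\le Ct^{-2}$ and $b\ge0$. Consider the index of
\[
\int_{t_0}^\infty\Big(pc'^2+\big(\lambda+b/t+k+e^{2(t-T)}\big)c^2\Big)dt
\]
as $T\to\infty$, with either boundary condition. If $\lambda=-s^2$ with $s>0$, it equals $\frac1\pi(sT-\frac b{2s}\log T)+O(1)$. If $\lambda=0$, it is $O(\log T)$, and it is $O(1)$ when $b>0$ or when $k$ decays exponentially.
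\end{lemma}

\begin{proof}
Dirichlet conditions at $t_0$ and $T$ change the index by at most two, and $[T,\infty)$ contributes $O(1)$. So we count the zeros on $[t_0,T]$ of a solution of the Euler--Lagrange equation. For $\lambda=0$ the claims follow by Sturm comparison with $c''+Ct^{-2}c=0$. In the last two cases $C$ may be taken below $\frac14$ for large $t$.

For $\lambda=-s^2$, define $\varphi$ by $\tan\varphi=sc/(pc')$. Then
\[
\varphi'=s-\frac b{2st}+\frac{b\cos2\varphi}{2st}+O\big(t^{-2}+e^{2(t-T)}\big).
\]
Moreover $t^{-1}\cos2\varphi=\big(\frac{\sin2\varphi}{2st}\big)'+O(t^{-2}+e^{2(t-T)})$. Integration over $[t_0,T]$ gives the result.
\end{proof}

\section{Zero energy states and reduction to the cylinder}

We first consider a single pair and omit the index $\alpha$. The following description of the positive solution is of a known type (cf.\ \cite{M,W,JNW}). We prove it in the form needed here, including the case $\nu=0$.

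\begin{prop}\label{pair}
The equation $h\phi=0$ has a positive solution $\phi\in C^1(\bR^d)$, even if $d=1$, and it is unique up to a factor. After normalization, there is $\delta\in(0,\delta_0)$ such that
\[
\phi=\phi^\sharp\big(1+O(r^{-\delta})\big),\qquad\nabla\log\phi=\nabla\log\phi^\sharp+O(r^{-1-\delta}).
\]
Here either $\phi^\sharp=r^{-\frac{d-2}2\pm\nu}\psi$, or $\nu=0$ and $\phi^\sharp=(\log r+\tau)r^{-\frac{d-2}2}\psi$ with $\tau\in\bR$.
\end{prop}

\begin{proof}
A nonnegative Schr\"odinger operator with bounded potential has a positive zero energy solution (the Allegretto--Piepenbrink theorem, \cite[Section C.8]{Si}). For $d=1$ we symmetrize it. Put $u(s,\theta)=e^{(d-2)s/2}\phi(e^s\theta)$ and $K=-\Delta_{\bS^{d-1}}+q+\frac{(d-2)^2}4$. Then
\[
-\partial_s^2u+Ku=O(e^{-\delta_0s})\,u .
\]
By Harnack's inequality, $u(s,\theta)\asymp u_1(s):=\int u\psi\,d\theta$. Hence $u_1''=(\nu^2+O(e^{-\delta_0s}))u_1$, where $\nu^2$ is the lowest eigenvalue of $K$. Since $u_1>0$, this eigenvalue is indeed nonnegative. Asymptotic integration gives, after normalization, $u_1=m(s)(1+O(e^{-\delta s}))$. Here $m=e^{\pm\nu s}$, or $\nu=0$ and $m=s+\tau$.

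For $d\ge2$, let $\nu_2^2>\nu^2$ be the second eigenvalue of $K$, and take $\delta<\nu_2-\nu$. The norm $n(s)$ of $u-u_1\psi$ in $L^2(\bS^{d-1})$ satisfies $n=O(m)$ and, in the sense of distributions,
\[
n''\ge\nu_2^2n-Ce^{-\delta_0s}m .
\]
Compare $n$ with $C'e^{-\delta s}m+\epsilon e^{\nu_2s}$ and let $\epsilon\to0$. This gives $n=O(e^{-\delta s}m)$. Interior elliptic estimates then show that $u-m\psi$ and its gradient are $O(e^{-\delta s}m)$.

If $\phi_1,\phi_2$ are two such solutions, one of their two quotients has a finite limit at infinity. It is constant by the maximum principle.
\end{proof}

Write the points of $\bR^{2d}\setminus\{0\}$ as $e^t\omega$, with $\omega\in S$. From now on $x_\alpha$ means $x_\alpha(\omega)$. Let $p_\alpha(t)=(t+\tau_\alpha)e^{-a_\alpha t}$ for a logarithmic pair, and $p_\alpha(t)=e^{-a_\alpha t}$ otherwise. For large $t$ define
\[
w_\alpha=\frac{\phi_\alpha(e^tx_\alpha)}{p_\alpha(t)},\qquad w=\sum_\alpha\chi_\alpha w_\alpha,\qquad J=e^{-(d-1)t}w,\qquad W=e^{2t}\frac{HJ}J .
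\]
We also put $\eta(t)=e^{-t/2}$ and
\[
\ell=1+\sum_\alpha\big|\log|x_\alpha|\big|,\qquad \Theta=\frac1{w_\infty}\sum_{\alpha\ \rm logarithmic}\chi_\alpha\phi^0_\alpha(x_\alpha)\log|x_\alpha| .
\]
The letter $\cR$ denotes any function which is $O(\ell t^{-2})$ if some pair is logarithmic, and $O(e^{-\delta t/2})$ if none is.

\begin{prop}\label{red}
(a) The functions $W$, $W_\infty$ and $\partial_t\log w$ are bounded.

(b) In the tube $\{|x_\alpha|<\eta_0\}$, $w$ depends only on $t$ and $x_\alpha$, and $w\asymp(|x_\alpha|+e^{-t})^{-a_\alpha}$. For a logarithmic pair the right side is to be multiplied by $t^{-1}\log(2+e^t|x_\alpha|)$.

(c) Outside $U_{\eta(t)}$ one has $w\asymp w_\infty$ and
\[
\frac w{w_\infty}=1+\frac\Theta t+\cR,\qquad\partial_t\log w=\cR,\qquad W=W_\infty+\frac{W_1}t+\cR,
\]
where $W_1=-w_\infty^{-2}\operatorname{div}(w_\infty^2\nabla\Theta)$ on $S\setminus\Gamma$. The function $W_1$ is bounded.

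(d) The counting function of $H$ satisfies \eqref{brack}.
\end{prop}

\begin{proof}
Let $D_\alpha$ be the value of $\xi\cdot\nabla\log\phi_\alpha(\xi)$ at $\xi=e^tx_\alpha$, and let $k_\alpha=1-d-p_\alpha'/p_\alpha$. Both are bounded, and $\partial_t\log w_\alpha=D_\alpha-p_\alpha'/p_\alpha$. From $h_\alpha\phi_\alpha=0$ we get
\begin{equation}\label{W}
Ww=\sum_\alpha\Big(\chi_\alpha w_\alpha\Big(\Xi_\alpha+\sum_{\beta\ne\alpha}e^{2t}v_\beta(e^tx_\beta)\Big)-2\nabla\chi_\alpha\cdot\nabla w_\alpha-w_\alpha\Delta_S\chi_\alpha\Big),
\end{equation}
where
\begin{equation}\label{Xi}
\Xi_\alpha=-2D_\alpha k_\alpha-k_\alpha'-k_\alpha^2-(2d-2)k_\alpha .
\end{equation}
On the support of $\chi_\alpha$ we have $|x_\beta|\ge\eta_0$ for $\beta\neq\alpha$. On the support of $\nabla\chi_\alpha$ this holds for all $\beta$. Therefore Proposition \ref{pair} gives (b), and (a) for $W$ and $\partial_t\log w$. The same computation with $\phi^0_\alpha$ in place of $\phi_\alpha$ bounds $W_\infty$.

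Outside $U_{\eta(t)}$ we have $e^t|x_\alpha|\ge e^{t/2}$. There, for a logarithmic pair,
\begin{gather*}
w_\alpha=\phi_\alpha^0(x_\alpha)\Big(1+\frac{\log|x_\alpha|}{t+\tau_\alpha}\Big)\big(1+O(e^{-\delta t/2})\big),\\
D_\alpha=-a_\alpha+\frac1{t+\tau_\alpha+\log|x_\alpha|}+O(e^{-\delta t/2}).
\end{gather*}
For the other pairs the two fractions are absent. The expansion of $w_\alpha$ may be differentiated once on the support of $\nabla\chi_\alpha$. Substitution in \eqref{W} gives (c) with some bounded $W_1$. To identify $W_1$, replace $v_\alpha$ by its tail and $\phi_\alpha$ by $\phi_\alpha^\sharp$. This changes \eqref{W} only by exponentially small terms. After the replacement, $W=(-\partial_t^2+\mathcal A)w/w$, and the coefficient of $1/t$ is $\mathcal A(w_\infty\Theta)/w_\infty-W_\infty\Theta$. This is the stated expression.

For (d), modify $J$ in a ball so that it is a positive $C^1$ function on $\bR^{2d}$ with $\Delta J$ locally bounded. For compactly supported $u\in H^1$, the form of $H-E$ at $Ju$ equals
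\[
\int J^2\Big(|\nabla u|^2+\Big(\frac{HJ}J+|E|\Big)u^2\Big).
\]
The part of this integral over $t>t_0$ is $Q_E[u]$. The part over the remaining ball has index bounded independently of $E<0$. Dirichlet--Neumann bracketing gives \eqref{brack}.
\end{proof}

\section{Asymptotics of the angular forms}

We now construct the functions $f_j$ of Section 2. In a given tube we write $x=r\theta$ for $x_\alpha$ and $a$ for $a_\alpha$. In the coordinates $(x,\hat y)$,
\begin{equation}\label{tube}
d\omega=(1-r^2)^{\frac{d-2}2}dx\,d\hat y,\qquad|\nabla g|^2=|\nabla_xg|^2-(x\cdot\nabla_xg)^2+\frac{|\nabla_{\hat y}g|^2}{1-r^2}.
\end{equation}
The parameter $t$ is large or equal to $\infty$, with $\eta(\infty)=0$. Constants do not depend on it.

\medskip
\noindent{\bf Step 1.} Assume $I=\emptyset$, so that $\kappa=\min_\alpha\min\{1,d-2a_\alpha\}$ is positive.

\begin{lemma}\label{mass}
For $g\in\cD_t$ and $\eta\le\eta_0$, one has $\|g\|_{t,U_\eta}^2\le C\eta^\kappa\|g\|_{1,t}^2$. In particular $\Lambda$ has compact resolvent.
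\end{lemma}

\begin{proof}
By Proposition \ref{red}(b), $r^{d-1}w^2\asymp m(r)$ for a function $m$ satisfying $m(r)\le(r/s)^{\kappa-1}m(s)$ when $r\le s$. For fixed $(\theta,\hat y)$, the Schwarz inequality gives
\begin{equation}\label{rad}
g(r)^2\le C\Big(1+\int_r^{\eta_0}\frac{ds}{m(s)}\Big)\int_0^{\eta_0}\big(g^2+(\partial_sg)^2\big)\,m\,ds .
\end{equation}
The product of $m(r)$ and the first bracket is $O(r^{\kappa-1})$. Integrate over $r<\eta$ and over $(\theta,\hat y)$. Compactness follows from this estimate and Rellich's theorem away from $\Gamma$.
\end{proof}

To compare $\cD_t$ with $\cD_\infty$, we modify functions near $\Gamma$. Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Let $j$ be a smooth radial probability density supported in $1<|x|<2$. Put $T_\eta g=g$ outside $U_{2\eta}$. In each tube put
\[
T_\eta g=\zeta(r/\eta)\,g+\big(1-\zeta(r/\eta)\big)\,g_\eta,\qquad g_\eta(\hat y)=\int g(\eta x,\hat y)\,j(x)\,dx .
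\]
If $d=1$ and the pair is regular, we take $g_\eta=0$ instead.

\begin{lemma}\label{trans}
Let $\eta>0$ satisfy $\eta(t)\le\eta\le\eta_0/2$, and let $t',t''\in\{t,\infty\}$. Then $T_\eta$ maps $\cD_{t'}$ into $\cD_{t''}$, and $\|T_\eta g\|_{1,t''}\le C\|g\|_{1,t'}$. If $Y$ is an eigenfunction of $\Lambda$, there is $\kappa'>0$ such that
\begin{equation}\label{decay}
\|Y\|_{1,\infty,U_{2\eta}}+\|T_\eta Y\|_{1,t,U_{2\eta}}+\|\eta\,\partial_\eta T_\eta Y\|_t\le C\eta^{\kappa'} .
\end{equation}
\end{lemma}

\begin{proof}
We work in one tube. Both weights $w^2$ and $w_\infty^2$ are of order $\eta^{-2a}$ on the annulus $\eta<r<2\eta$. Their integrals over $r<2\eta$ are $O(\eta^{d-2a})$, since $2a<d$. By Jensen's inequality, the $L^2$ norms of $T_\eta g$ and $\eta\partial_\eta T_\eta g$ over $r<2\eta$ are therefore bounded by a constant times that of $g$ over the annulus. With Lemma \ref{mass}, this settles the last term of \eqref{decay}.

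Let $d\ge2$. Jensen's inequality for $\nabla_{\hat y}g_\eta$ and Poincar\'e's inequality on the annulus give
\begin{equation}\label{loc}
\|T_\eta g\|_{1,t'',\{r<2\eta\}}\le C\|g\|_{1,t',\{\eta<r<2\eta\}} .
\end{equation}
This proves the boundedness of $T_\eta$. For \eqref{decay} we use Widman's hole-filling argument \cite{Wi}. Put $e(\eta)=\|Y\|^2_{1,\infty,\{r<\eta\}}$ and test the eigenvalue equation with $Y-T_\eta Y$. The terms without derivatives are $O(\eta^\kappa)$, so
\[
\int_{r<2\eta}|\nabla Y|^2d\mu_\infty\le\int_{r<2\eta}|\nabla T_\eta Y|^2d\mu_\infty+C\eta^\kappa .
\]
By \eqref{loc}, $e(\eta)\le C(e(2\eta)-e(\eta))+C\eta^\kappa$. Thus $e(\eta)\le\frac C{C+1}e(2\eta)+\eta^\kappa$, and iteration gives a power decay of $e(\eta)$. With \eqref{loc} this proves \eqref{decay}.

Let $d=1$. Off $\Gamma$ we have $(w_\infty^2Y')'=(W_\infty-\lambda)w_\infty^2Y$, and the right side is integrable. So $w_\infty^2Y'$ is bounded and has one-sided limits.

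For a resonant pair, $|a|<\frac12$. The square of the oscillation of $g$ on $(-2\eta,2\eta)$ is then at most $C\eta^{1+2a}\|g\|^2_{1,t',\{r<2\eta\}}$. Hence \eqref{loc} holds with $\{r<2\eta\}$ on the right. Since $\int_{r<\eta}Y'^2d\mu_\infty=O(\eta^{1+2a})$, the lemma follows.

For a regular pair, $a=-\frac12-\nu$. Estimate \eqref{rad} gives $|g|\le C\eta^{-\nu}\|g\|_{1,t'}$ on the annulus. This bounds the term containing $\zeta'$, so $T_\eta$ is bounded. The limits of $w_\infty^2Y'$ vanish, because $w_\infty^{-2}$ is not integrable and $Y$ has finite energy. The equation and the Schwarz inequality then give $Y'=O(r^{-\nu})$. Hence $Y=O(r^{-\nu'})$ for some $\nu'<\nu$, and \eqref{decay} follows.
\end{proof}

By \eqref{decay}, $\ell^kY$ and $\ell^k\nabla Y$ belong to $L^2(\mu_\infty)$ for every $k$. The next lemma identifies the coefficient of $1/t$.

\begin{lemma}\label{beta}
If $\Lambda Y=\lambda Y$, the limit $b(Y)$ exists and
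\begin{equation}\label{bform}
b(Y)=\int_S\Big(2\Theta\big(|\nabla Y|^2+(W_\infty-\lambda)Y^2\big)+W_1Y^2\Big)\,d\mu_\infty .
\end{equation}
If some pair is logarithmic, then $\lambda_1$ is simple and $b(Y_1)>0$.
\end{lemma}

\begin{proof}
We have $\Theta=\log r$ in the logarithmic tubes and $\Theta=0$ in the others. Let $\Omega_\eta$ be the complement of the sets $\{r<\eta\}$ in the logarithmic tubes. Let $\Theta_\eta$ equal $\Theta$ on $\Omega_\eta$ and $\log\eta$ elsewhere. Test the equation with $2\Theta_\eta Y$, and apply Green's formula on $\Omega_\eta$ to $\nabla\Theta\cdot\nabla(Y^2)$. Since $w_\infty^2=r^{2-d}\psi^2$ in the logarithmic tubes, we obtain
\begin{multline*}
\int_S2\Theta_\eta\big(|\nabla Y|^2+(W_\infty-\lambda)Y^2\big)d\mu_\infty+\int_{\Omega_\eta}W_1Y^2d\mu_\infty\\
=(1-\eta^2)^{d/2}\sum_{\alpha\ \rm logarithmic}\iint Y(\eta\theta,\hat y)^2\psi_\alpha^2\,d\theta\,d\hat y .
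\end{multline*}
Letting $\eta\to0$ gives \eqref{bform}.

A logarithmic pair requires $d\ge2$. Then $S\setminus\Gamma$ is connected, so $\lambda_1$ is simple and we may take $Y_1>0$. In a logarithmic tube put $r=\sin\sigma$ and
\[
m(\sigma)=\iint Y_1\psi^2\,d\theta\,d\hat y>0,\qquad k(\sigma)=\sin\sigma\cos^{d-1}\sigma .
\]
Testing with functions of $\sigma$ gives $|(km')'|\le Ckm$. So $km'$ has a limit at $0$, and this limit is zero because $\int km'^2<\infty$. Thus
\[
|m'(\sigma)|\le\frac C\sigma\int_0^\sigma s\,m(s)\,ds .
\]
The right side is bounded, since $\int km^2<\infty$. Hence $m(0+)$ exists. If it were zero, we would get $\sup_{(0,\sigma)}m\le C\sigma^2\sup_{(0,\sigma)}m$, which is impossible for small $\sigma$. So $m(0+)>0$, and the Schwarz inequality gives $b(Y_1)>0$.
\end{proof}

Let $Y_1,\dots,Y_n$ be orthonormal eigenfunctions for all the eigenvalues $\lambda_j\le0$. By \eqref{bform}, $b$ is a nonnegative quadratic form on each eigenspace. We choose the $Y_j$ so as to diagonalize it. This does not change $B$.

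\begin{prop}\label{step1}
The functions $f_j(t)=T_{\eta(t)}Y_j$ satisfy the hypotheses of Theorem \ref{count}(b) with $b_j=b(Y_j)$. Case (ii) holds if some pair is logarithmic, and case (i) otherwise.
\end{prop}

\begin{proof}
By \eqref{decay}, $\|f_j'\|_t$ is exponentially small, and so are the contributions of $U_{2\eta(t)}$ to all the integrals below. Outside this set $f_j=Y_j$, and Proposition \ref{red}(c) applies. This gives (H1) and (H2). It also gives the expansions required in case (ii), with
\begin{gather*}
G^1_{ij}=\int2\Theta Y_iY_j\,d\mu_\infty,\\
F^1_{ij}=\int\Big(2\Theta(\nabla Y_i\cdot\nabla Y_j+W_\infty Y_iY_j)+W_1Y_iY_j\Big)d\mu_\infty .
\end{gather*}
The relation between $F^1$, $G^1$ and the $b_j$ is the polarized form of \eqref{bform}.

For $g\in H^1(S)$, Lemma \ref{trans} allows us to write
\[
\fa_\infty(Y_j,T_{\eta(t)}g)-\lambda_j\ip{Y_j,T_{\eta(t)}g}_\infty=0 .
\]
Subtract this from $\fa_t(f_j,g)-\lambda_j\ip{f_j,g}_t$. Outside $U_{2\eta(t)}$, the integrands differ by at most $C\eps\ell\,(|\nabla Y_j||\nabla g|+|Y_jg|)\,w_\infty^2$. This proves (H3).

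Since $W$ is bounded, (H4) follows once we show that $\fa_t[g]\ge\frac12\lambda_{n+1}\|g\|_t^2$ for $g\perp f_1,\dots,f_n$ and large $t$. Suppose this fails for functions $g_t$ with $\|g_t\|_t=1$, along a sequence $t\to\infty$. Then $\|g_t\|_{1,t}$ is bounded. Along a subsequence, $T_{\eta(t)}g_t$ converges weakly in $\cD_\infty$ to some $g$, and $g_t\to g$ in $L^2_{\rm loc}(S\setminus\Gamma)$. By Lemma \ref{mass},
\[
\|g\|_\infty=1,\qquad\ip{Y_j,g}_\infty=0\ \ (j\le n),\qquad\int Wg_t^2\,d\mu_t\to\int W_\infty g^2\,d\mu_\infty,
\]
where $\|\cdot\|_\infty$ is the norm of $L^2(\mu_\infty)$. Lower semicontinuity on compact subsets of $S\setminus\Gamma$ gives $\fa_\infty[g]\le\frac12\lambda_{n+1}$. This contradicts $\fa_\infty[g]\ge\lambda_{n+1}>0$.
\end{proof}

\noindent{\bf Step 2.} Assume $I\ne\emptyset$.

\smallskip
Lemmas \ref{mass} and \ref{trans} were proved tube by tube, so they remain valid near $\Gamma_\alpha$ for $\alpha\notin I$. Fix $\alpha\in I$ and put $\gamma=a-\frac d2\ge0$. In this tube part of the mass may concentrate on $\Gamma_\alpha$.

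Let $\bar g(\hat y)$ be the mean of $g$ over $r<e^{-t}$, with $\bar g=0$ if $t=\infty$. We claim that
\begin{equation}\label{hardy}
\int_{r<\eta_0}\frac{(g-\bar g)^2}{(r+e^{-t})^2}\,d\mu_t\le C\|g\|_{1,t}^2 .
\end{equation}
On the ball $r<e^{-t}$ and on its boundary, use the Poincar\'e and trace inequalities. Outside the ball $r^{d-1}w^2\asymp r^{1-2\nu}$, and an integration by parts gives
\[
\int_{r_0}^{\eta_0}f^2r^{-1-2\nu}dr\le\frac{f(r_0)^2}{\nu\,r_0^{2\nu}}+\frac1{\nu^2}\int_{r_0}^{\eta_0}f'^2r^{1-2\nu}dr .
\]
This proves \eqref{hardy} for finite $t$. For $t=\infty$, finite energy implies $f(r)=f(0+)+o(r^\nu)$. Also $f(0+)=0$, because $r^{1-2\nu}$ is not integrable. So we may let $r_0\to0$.

By \eqref{hardy}, $\Lambda$ still has compact resolvent. In this tube we define $T_\eta$ with $g_\eta=0$. For an eigenfunction $Y$ of $\Lambda$, put $Y^t=T_{\eta(t)}Y$. From \eqref{hardy} with $t=\infty$ and from \eqref{decay} we get
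\begin{equation}\label{tight}
\lim_{\eta\to0}\limsup_{t\to\infty}\|Y^t\|_{1,t,U_\eta}=0,\qquad\|\partial_tY^t\|_t+\|Y^t\partial_t\log w\|_t\to0 .
\end{equation}

In the tube, $d\mu_t=dm_t(x)\,d\hat y$ for a measure $m_t$. Let $0\le\xi(x)\le1$ be a smooth radial function supported in $r<\eta_0$ and equal to $1$ near $0$. Since $2a\ge d$, we have $M(t)=\int\xi^2dm_t\to\infty$. Hence the probability measures $\pi_t=\xi^2m_t/M$ converge to the point mass at $0$. For $g\in H^1(S)$ and an eigenfunction $Z$ of $\Lambda_\alpha$, set
\[
\Pi_tg=M^{1/2}\int g(x,\cdot)\,d\pi_t(x),\qquad Z^t=M^{-1/2}\xi(x)Z(\hat y).
\]
By Jensen's inequality, $\|\Pi_tg\|_{H^1(\Gamma_\alpha)}\le\|g\|_{1,t}$.

Integrating $x\cdot\nabla_x(w^2)=2D_\alpha w^2$ by parts shows that $\int D_\alpha\,d\pi_t\to-d/2$. Also $k_\alpha=\gamma-\frac{d-2}2$. Therefore \eqref{W} and \eqref{Xi} give, uniformly in $\hat y$,
\begin{equation}\label{avg}
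\frac{M'}{2M}=\int\partial_t\log w\,d\pi_t\to\gamma,\qquad\int W\,d\pi_t\to\frac{(d-2)^2}4-\gamma^2+\sum_{\beta\ne\alpha}V_\beta\big|_{\Gamma_\alpha}.
\end{equation}
We write $\gamma_\alpha$ for $\gamma$, and $\fa^\alpha$ for the form of $\Lambda_\alpha-\gamma_\alpha^2$.

\begin{lemma}\label{conc}
Let $\|g_t\|_{1,t}$ be bounded along a sequence $t\to\infty$. Along a subsequence, $g_t$ converges weakly in $H^1_{\rm loc}(S\setminus\Gamma)$ to some $g\in\cD_\infty$, and for each $\alpha\in I$, $\Pi_tg_t$ converges weakly in $H^1(\Gamma_\alpha)$ to some $g_\alpha$. Moreover, for eigenfunctions $Y$ of $\Lambda$ and $Z$ of $\Lambda_\alpha$,
\begin{gather*}
\|g_t\|_t^2\to\int g^2d\mu_\infty+\sum_{\alpha\in I}\int_{\Gamma_\alpha}g_\alpha^2,\qquad\liminf\fa_t[g_t]\ge\fa_\infty[g]+\sum_{\alpha\in I}\fa^\alpha[g_\alpha],\\
\ip{Y^t,g_t}_t\to\ip{Y,g}_\infty,\qquad\fa_t(Y^t,g_t)\to\fa_\infty(Y,g),\\
\ip{Z^t,g_t}_t\to\int_{\Gamma_\alpha}Zg_\alpha,\qquad\fa_t(Z^t,g_t)\to\fa^\alpha(Z,g_\alpha),\\
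\ip{(\partial_t\log w-\gamma_\alpha)Z^t,g_t}_t\to0 .
\end{gather*}
\end{lemma}

\begin{proof}
The limits exist by weak compactness, and $g$ has finite norm by lower semicontinuity. For $d=1$, the continuity required in $\cD_\infty$ follows from the oscillation estimate in the proof of Lemma \ref{trans}. The assertions about $Y^t$ follow from \eqref{tight}.

Let $\alpha\in I$. By \eqref{hardy} and the Schwarz inequality,
\[
\|\Pi_tg_t-M^{1/2}\bar g_t\|^2_{L^2(\Gamma_\alpha)}\le C\int(r+e^{-t})^2d\pi_t\to0 .
\]
Using \eqref{hardy} again, together with Rellich's theorem on $\Gamma_\alpha$, we find
\[
\limsup\|g_t-M^{-1/2}g_\alpha\|_{t,\{r<\eta\}}\le C\eta .
\]
In every term without derivatives we may thus replace $g_t$ by $M^{-1/2}g_\alpha$ on $\{r<\eta\}$, use \eqref{avg}, and let $\eta\to0$. This gives the stated limits for all those terms.

We turn to the gradients. The part of $\Pi_tg_t$ coming from $r>\eta$ tends to zero in $H^1(\Gamma_\alpha)$. By the Schwarz inequality and \eqref{tube}, for every $\eta$,
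\[
\liminf\int_{r<\eta}|\nabla g_t|^2d\mu_t\ge\int_{\Gamma_\alpha}|\nabla g_\alpha|^2 .
\]
Together with lower semicontinuity outside $U_\eta$, this proves the inequality for $\fa_t[g_t]$. In $\int\nabla Z^t\cdot\nabla g_t\,d\mu_t$, the derivative of $\xi$ contributes $O(M^{-1/2})$. In the remaining term we may replace $\xi/(1-r^2)$ by $\xi^2$, with error $o(1)$. The result is $\int_{\Gamma_\alpha}\nabla Z\cdot\nabla\Pi_tg_t$, which has the required limit.
\end{proof}

\begin{prop}\label{step2}
Take orthonormal eigenfunctions $Y$ of $\Lambda$ for all eigenvalues $\le0$, and orthonormal eigenfunctions $Z$ of each $\Lambda_\alpha$, $\alpha\in I$, for all eigenvalues $\le\gamma_\alpha^2$. The functions $Y^t$ and $Z^t$ satisfy (H1)--(H4). Here $\lambda_j$ is the corresponding eigenvalue, $\gamma_j=0$ for $Y^t$, and $\gamma_j=\gamma_\alpha$ for $Z^t$.
\end{prop}

\begin{proof}
In the sense of Lemma \ref{conc}, $Y^t$ has limit $Y$ and $Z^t$ has limit $Z$, all other components being zero. This gives (H1). The first estimate in (H2), with $o(1)$ on the right, follows from \eqref{tight} and \eqref{avg}.

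Suppose that the second estimate in (H2), or the one in (H3), failed with $o(1)$ on the right. There would then be a sequence $g_t$ with $\|g_t\|_{1,t}=1$ on which its left side stays away from zero. This contradicts Lemma \ref{conc} and the eigenvalue equations. So (H2) and (H3) hold for some $\eps(t)\to0$.

Finally, the operator $\Lambda\oplus\bigoplus_{\alpha\in I}(\Lambda_\alpha-\gamma_\alpha^2)$ has a positive lower bound on the orthogonal complement of the chosen eigenfunctions. So (H4) follows by the contradiction argument of Proposition \ref{step1}, using Lemma \ref{conc}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
By Proposition \ref{red}(d), Theorem \ref{count} applies to the counting function of $H$. Theorem \ref{th1} follows from part (a) and Propositions \ref{step1} and \ref{step2}.

Let $I=\emptyset$. Formula \eqref{two}, with the stated exception, follows from part (b) and Proposition \ref{step1}. The assertion about $B$ follows from Lemma \ref{beta}. If $\lambda_1<0$, then $A>0$ and $N(E)\to\infty$. If $\lambda_1\ge0$, then $A=B=0$, and Lemma \ref{beta} excludes the exceptional case. So $N(E)$ is bounded.
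\end{proof}

\begin{remark}\label{sym}
For identical particles with a radial potential, the cut-offs can be chosen so that all our constructions commute with the permutations and with $O(d)$. Both theorems then hold also for the restrictions of the operators to invariant functions.
\end{remark}

For Theorem \ref{th3} we use a product of powers of the distances. This function and the geometric identity that it satisfies appear in the work on many-particle Hardy inequalities \cite{HHLT}. For regular pairs, the lower bound in \eqref{both} below is obtained by the argument of that paper.

\begin{proof}[Proof of Theorem \ref{th3}]
On $S$ define
\[
\rho e^{i\varphi}=|x|^2-|y|^2+2i\,x\cdot y,\qquad z=\sqrt{1-\rho^2}=2|x\wedge y| .
\]
The Gram matrix of $(x,y)$ has density proportional to the power $\frac{d-3}2$ of its determinant. So the image of $d\omega$ is a multiple of $z^{d-2}dz\,d\varphi$. Since $2|x_\alpha|^2=1+\rho\cos(\varphi-2\vartheta_\alpha)$, we have
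\[
P:=8\prod_\alpha|x_\alpha|^2=1-\tfrac34\rho^2+\tfrac14\rho^3\cos3\varphi,\qquad z^2\le P\le1 .
\]
Let $\Phi=\prod_\alpha|x_\alpha|^{-a}$, and regard it as a homogeneous function on $\bR^{2d}$. Each factor is annihilated by $-\Delta+V_\alpha$. Because $\sum x_\alpha=0$, Heron's formula gives
\[
-\sum_{\rm cyclic}(x_1\cdot x_2)\,|x_3|^2=2|x_1\wedge x_2|^2=\tfrac38z^2\quad\text{on }S .
\]
Hence, on $S\setminus\Gamma$,
\[
\frac{(-\Delta+\sum V_\alpha)\Phi}\Phi=a^2\sum_{\alpha<\beta}\frac{x_\alpha\cdot x_\beta}{|x_\alpha|^2|x_\beta|^2}=-\frac{3a^2z^2}P .
\]
As $\Phi$ has degree $-3a$, this reads
\[
\mathcal A\Phi=F\Phi,\qquad F=(3a-d+1)^2-3a^2z^2/P .
\]

The function $g=\Phi/w_\infty$ is smooth and positive on $S$. In each tube it is even in $x_\alpha$, so $\partial_rg=O(r)$. Integrate $\fa_\infty(g,T_\eta f)$ by parts. The boundary term at distance $r$ from $\Gamma$ is $O(r^{d-2a})$, which tends to zero. By \eqref{loc}, $T_\eta f\to f$ in $\cD_\infty$. Thus $\fa_\infty(g,f)=\int Fgf\,d\mu_\infty$ for all $f\in\cD_\infty$. The choices $f=Y_1>0$ and $f=g$ give
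\begin{equation}\label{both}
(3a-d+1)^2-3a^2\le\lambda_1\le(3a-d+1)^2-3a^2\,\mathbb E[z^2/P],
\end{equation}
where $\mathbb E$ is the mean with respect to $z^{d-2}P^{-a}dz\,d\varphi$. The first inequality and Theorem \ref{th2} prove the finiteness statement.

Now assume \eqref{win}, which forces $a>0$. For almost every $\varphi$, the function $z^{d-1}(1-z^2)P^{-a}$ vanishes at $z=0$ and $z=1$. Integrate its derivative in $z$, using
\[
\rho^2\,\partial_zP=z\big(3(1-P)-\tfrac34\rho^2\big).
\]
We obtain
\[
d-1=\mathbb E\Big[\frac{z^2}P\Big((d+1)P+3a(1-P)-\frac{3a}4\rho^2\Big)\Big]<\max\{d+1,3a\}\ \mathbb E\Big[\frac{z^2}P\Big].
\]
With \eqref{both} and \eqref{win}, this gives $\lambda_1<0$. The ground state $Y_1$ is simple and positive, hence invariant. Remark \ref{sym} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $\ip x^{-a}$ is a positive zero energy solution for
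\[
v^{(a)}=a(a+2-d)\ip x^{-2}-a(a+2)\ip x^{-4}.
\]
So $v^{(a)}$ satisfies \eqref{hyp} and has exponent $a$. For $d=2$, condition \eqref{win} reads $\frac14\le a\le\frac12$. This proves (a).

In (b), $h\ge0$ by Hardy's inequality, and $\nu^2=\frac{(d-2)^2}4-g$. The pair is not resonant. Indeed, for $a'=\frac{d-2}2+\nu$ we have $v>v^{(a')}$, while for a resonant pair Green's formula would give $\int(v-v^{(a')})\phi\,\ip x^{-a'}=0$. Hence $a=\frac{d-2}2-\nu$. At $\nu=0$, the left side of \eqref{win} is $\frac{(d-4)^2}4\le a^2$ and the right side is at least $\frac32a^2$. So \eqref{win} holds for small $\nu$. For $d=3$ we have $g=a(1-a)$ with $a\le\frac12$. The two conditions of Theorem \ref{th3} become $a\ge2/(3+\sqrt{3/2})$ and $a\le2/(3+\sqrt3)$, which give the stated numbers.

For (c), the map $f(|x|)\mapsto x^{(1)}f(|x|)$ identifies the radial part of $-\Delta+v$ in $\bR^{d+2}$ with the part of angular momentum one in $\bR^d$. Here superscripts denote components. By Hardy's inequality in $\bR^{d+2}$, two fermions do not bind, and the essential spectrum for three fermions is $[0,\infty)$.

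Let $p=x^{(1)}y^{(2)}-x^{(2)}y^{(1)}$. This function changes sign under each transposition of particles. If $f$ is a function of $|x|^2$, $|y|^2$ and $x\cdot y$, direct differentiation gives
\[
\Delta_{\bR^{2d}}(pf)=p\,\Delta_{\bR^{2(d+2)}}f .
\]
The $O(d)$-average of $p^2$ is a multiple of the Gram determinant. So $f\mapsto pf$ is, up to a constant, an isometry from bosonic rotation invariant states in dimension $d+2$ to fermionic states in dimension $d$. It preserves the quadratic form on invariant polynomials times a Gaussian, and these form a core. Now (c) follows from the min-max principle, Theorem \ref{th3} and the proof of (b) in dimension $d+2$.

In (d) we may take $x_{1,2}=x\cos\epsilon\pm y\sin\epsilon$ and $x_3=y$, with $\cos2\epsilon=M/(M+1)$. Since $2q<-\frac14$, there is a smooth function $u$ on the circle, supported away from $xy=0$, such that
\[
\int\big(u'^2+2q\,x^{-2}u^2\big)\,d\omega<0 .
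\]
As $M\to\infty$, $V_1+V_2\to2q\,x^{-2}$ uniformly on the support of $u$. Thus $\fa_\infty[u/w_\infty]<0$ for large $M$, and Theorem \ref{th1} applies with $A>0$.
\end{proof}

\end{document}
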